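# Beyond 5/4 for the travelling salesman problem on cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 11/9-approximation algorithm for graph-TSP on simple cubic graphs, and a 17/13-approximation algorithm on subcubic graphs. The best previous ratios were 5/4 and 4/3. We also prove that every 3-connected cubic graph on $n$ vertices has a tour of length at most $(11n-4)/9$. The main tool is a trade-off theorem: a 2-factor with few cycles gives a short tour directly, and a 2-factor with many cycles guides the construction of a different short tour.

## 1. Introduction

A *tour* of a connected graph $G$ is a closed walk that visits every vertex. Graph-TSP asks for a tour of minimum length $\operatorname{tsp}(G)$. We write $n$ for the number of vertices and $n_2$ for the number of vertices of degree 2.

**Previous results.** Boyd, Sitters, van der Ster and Stougie [1] proved that every simple bridgeless cubic graph with $n\ge6$ has a tour of length at most $4n/3-2$. This gives a 4/3-approximation. The coefficient was lowered slightly by Correa, Larré and Soto [3] and by van Zuylen [11], to 1.3 by Candráková and Lukoťka [2], and to 9/7 by Dvořák, Král' and Mohar [4].

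The best known result is due to Wigal, Yoo and Yu [10]. They find a tour of length at most $(5n+n_2)/4-1$ in every simple 2-connected subcubic graph, which gives a **5/4-approximation on simple cubic graphs**. Hwang [7] recently obtained a version for $s$–$t$ walks.

There are 2-connected cubic graphs that need tours of length $5n/4-O(1)$ [4, 8], so a better ratio cannot come from comparing the tour with $n$ alone. Lukoťka and Mazák [8] proposed 3-edge-connected cubic graphs as the class in which to look for a bound below $5n/4$. They showed that the coefficient for that class is at least 9/8.

On subcubic graphs the best known ratio is **4/3**, due to Mömke and Svensson [9]. On general graphs it is 89/64, due to Gupta, Sohrabi and Tunçel [6].

**New results.**

**Theorem 1.** *The following tours can be found in deterministic polynomial time.*

* **(a)** *In every connected simple cubic graph, a tour of length at most $\frac{11}{9}\operatorname{tsp}(G)$.*
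* **(b)** *In every simple 3-connected cubic graph, a tour of length at most $(11n-4)/9$.*
* **(c)** *In every connected subcubic graph, with parallel edges allowed, a tour of length at most $\frac{17}{13}\operatorname{tsp}(G)$.*

The subtour relaxation has value at least $n$, so (b) bounds its integrality gap on 3-connected cubic graphs by 11/9. The ratios in (a) and (c) are relative to the optimal tour, and we claim no integrality gap there. Indeed, the ratio in (c) is smaller than the gap 4/3 of the relaxation on subcubic graphs.

**Method.** From Wigal, Yoo and Yu we take the induction along chains of blocks, the idea of bounding the sum of the costs of traversing and not traversing a block, and a three-terminal inequality [10, Theorem 2.4 and Lemma 3.2]. The new ingredient is a potential defined by a given 2-factor, which extracts a saving from each of its cycles of length at least four. We prove all the inequalities we need and use no theorem from [10].

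## 2. Preliminaries and the trade-off theorem

Unless stated otherwise, graphs are simple and subcubic. Such a graph on at least two vertices is 2-connected if and only if it is connected and bridgeless. It then has at least three vertices.

### Even covers

An *even cover* $F$ is a spanning subgraph with all degrees 0 or 2. Let $c(F)$, $\operatorname{tr}(F)$ and $i(F)$ count its cycles, its triangles and its isolated vertices. Put $\operatorname{exc}(F)=2c(F)+i(F)$.

Joining the components of $F$ by a doubled tree gives a tour of length $n-2+\operatorname{exc}(F)$. Moreover, by [4, Observation 5],
$$\operatorname{tsp}(G)=n-2+\min_F\operatorname{exc}(F).\tag{1}$$

### Rings and pockets

Let $B$ be 2-connected. A *terminal* of $B$ is a vertex of degree 2 in $B$.

Call two edges equivalent if they are equal or form an edge cut. Equivalently, every cycle contains both or neither. We call an equivalence class a *ring*. It is standard that deleting a ring of $L$ edges leaves $L$ bridgeless components, which the ring edges join in a cyclic order. We call these components the *pieces* of the ring.

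A piece is either a single vertex (*trivial*) or 2-connected. The ring is attached to a nontrivial piece at two vertices, its *ports*. As degrees are at most 3, the ports are distinct terminals of the piece and have degree 3 in $B$. So a terminal of $B$ is either a trivial piece, or a terminal of a nontrivial piece that is not a port. The *ring through* a terminal $s$ is the ring containing its two edges.

A *pocket* of $B$ is a 2-connected induced subgraph $Y$ with exactly two edges leaving it. These are its *boundary edges*. Every edge of $Y$ lies on a cycle inside $Y$, so $Y$ is a piece of the ring containing its boundary edges. In particular it has two ports.

**Lemma 2.** *Let $Y,Y'$ be pockets of $B$. If they share a vertex and some vertex lies in neither, then one contains the other. If $Y'\subsetneq Y$, then $Y'$ avoids the ports of $Y$ and is a pocket of $Y$.*

*Proof.* If $Y$ has vertices both inside and outside $Y'$, then both boundary edges of $Y'$ lie in $Y$, because $Y$ is 2-edge-connected. This proves the second assertion. If $Y$ and $Y'$ meet and neither contains the other, the same observation applies in both directions. Then no edge leaves $V(Y)\cup V(Y')$, so this set is $V(B)$. ∎

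### The trade-off

**Theorem 3.** *Let $G$ be a simple 2-connected subcubic graph, $z$ a vertex, and $F$ an even cover. Let $u(F)$ be the number of pockets of $G$ that avoid $z$ and have no boundary edge in $F$. One can find in polynomial time an even cover $J$ with*
$$4\operatorname{exc}(J)\le n+n_2-c(F)+3i(F)+2\operatorname{tr}(F)+2u(F)+7.$$

For example, if $G$ is 3-connected and cubic and $F$ is a triangle-free 2-factor, then $\operatorname{exc}(J)\le(n-c(F)+7)/4$, while $\operatorname{exc}(F)=2c(F)$. The two bounds balance at $c(F)\approx n/9$.

Sections 3–5 prove Theorem 3, and Section 6 deduces Theorem 1.

## 3. The potential

In Sections 3 and 4 we fix a graph $G$ and a 2-factor of $G$. Colour the edges of the 2-factor *red* and all other edges *blue*. Every vertex has two red edges and at most one blue edge. The letter $B$ denotes a 2-connected subgraph of $G$.

**Scores.** Let $J\subseteq E(B)$ have maximum degree at most 2. Its *score* is
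$$2|J|-2|E(B)\setminus J|-8\cdot(\text{number of cycles of }J).$$
Let $N_B$ be the maximum score of a set with all degrees even. For distinct terminals $s,t$, let $P_B(s,t)$ be the maximum score of a set whose odd-degree vertices are exactly $s$ and $t$. Such a set is a vertex-disjoint union of an $s$–$t$ path and cycles. For a set $R$ of one or two terminals other than $s$, let $P_B(s,R)$ be the average of $P_B(s,t)$ over $t\in R$.

**Terminals.** For a terminal $s$, put $h_B(s)=2$ if both of its edges in $B$ are red, and $h_B(s)=0$ otherwise. For a port $x$ of a nontrivial piece $Z$, this means
$$h_Z(x)=\begin{cases}2&\text{if the ring edge at $x$ is blue,}\\0&\text{if it is red.}\end{cases}$$
For sets of one or two terminals, define
$$g_B(\{t\})=\begin{cases}1&\text{if }h_B(t)=0,\\0&\text{otherwise,}\end{cases}\qquad
g_B(\{t_1,t_2\})=\begin{cases}3&\text{if }t_1t_2\notin E(B)\text{ or }h_B(t_1)=h_B(t_2)=0,\\2&\text{otherwise.}\end{cases}$$
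These values do not change on passing to a nontrivial piece that contains the terminals concerned.

**Cells.** For distinct terminals $s,t$, call $(B;s,t)$ *closed* if both of the following hold:

* $h_B(s)=h_B(t)=2$;
* $st\notin E(B)$, or $B-s-t$ is 2-connected.

Put $\omega(B;s,t)=0$ if the triple is not closed. If it is closed, put $\omega(B;s,t)=2$ when $|V(B)|=4$, and $\omega(B;s,t)=1$ otherwise.

For a pocket or nontrivial piece $Y$ with ports $x,y$, write $\omega(Y)=\omega(Y;x,y)$ and call this its *weight*. A *cell* of $B$ is a pocket of positive weight. Both boundary edges of a cell are blue.

For a vertex set $S$, let $K(B,S)$ be the total weight of the cells of $B$ that avoid $S$. Also put
$$D_B(s,R)=\sum_Y\bigl(\omega(Y)+1\bigr),$$
where $Y$ ranges over the cells of $B$ that contain $s$ and avoid $R$.

**The potential.** For a red cycle $C$, let $r(C)=-1$ if $C$ is a triangle, and $r(C)=1$ otherwise. Let $\operatorname{blue}(B)$ be the number of blue edges of $B$. Define
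$$\varphi(B,S)=\operatorname{blue}(B)-\bigl(|E(B)|-|V(B)|+1\bigr)-\sum_{\text{red cycles }C\subseteq B}r(C)+K(B,S).$$

Informally, the term $-r(C)$ demands a saving from each red cycle of length at least four. That saving can be lost when a cell is cut off, and $K$ makes an allowance for this. The term $D$ in (A) below says that a path starting inside a cell gains enough to pay for the allowance.

**Proposition 4.** *Let $B$ be a 2-connected subgraph of $G$. Let $s,t$ be distinct terminals, and let $R$ be a set of one or two terminals other than $s$. Then*
$$P_B(s,R)+\varphi(B,R\cup\{s\})\ \ge\ g_B(R)-h_B(s)+D_B(s,R),\tag{A}$$
$$P_B(s,t)+N_B+2\varphi(B,\{s,t\})\ \ge\ -2\omega(B;s,t),\tag{B}$$
$$P_B(s,t)+\varphi(B,\{s,t\})+\omega(B;s,t)\ \ge\ -1.\tag{C}$$

## 4. Proof of Proposition 4

We use induction on $|V(B)|$. Assume (A), (B) and (C) for all 2-connected subgraphs with fewer vertices. No separate base case is needed, because the hypothesis is never applied to trivial pieces.

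### 4.1 Accounting on a ring

Consider a ring of $B$ with $L\ge2$ edges, of which $b$ are blue. A red cycle of $B$ either lies in one piece or contains the whole ring. There is at most one red cycle $C$ of the second kind. Put $\beta=b-1-r(C)$ if it exists, and $\beta=b-1$ otherwise. Then
$$\beta=b-1\ \text{ if }b\ge1,\qquad\beta\ge-2\ \text{ if }b=0.$$

For every vertex set $S$,
$$\varphi(B,S)\ \ge\ \beta+\sum_Z\varphi\bigl(Z,(S\cap V(Z))\cup\operatorname{ports}(Z)\bigr)+\sum_{Z\text{ avoids }S}\omega(Z),\tag{2}$$
where $Z$ ranges over the nontrivial pieces. Indeed, the terms that do not involve cells add up exactly. A cell of $Z$ that avoids the ports of $Z$ is a cell of $B$, and so is $Z$ itself if $\omega(Z)>0$. All these cells are distinct.

For a nontrivial piece $Z$ with ports $x,y$, put
$$p(Z)=P_Z(x,y)+\varphi(Z,\{x,y\})+\omega(Z),\qquad \nu(Z)=N_Z+\varphi(Z,\{x,y\})+\omega(Z).$$
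For a trivial piece put $p(Z)=\nu(Z)=0$. The induction hypotheses (B), (C) and (A), respectively, give:

* **(P1)** $p(Z)+\nu(Z)\ge0$.
* **(P2)** $p(Z)\ge-1$.
* **(P3)** $p(Z)\ge0$ if a ring edge at $Z$ is red. If both are red and $Z$ is nontrivial, then $p(Z)\ge1$.

Suppose the ring has a red edge, as the ring through a terminal always does. If $b\ge1$, then at most $b-1$ pieces lie between two blue ring edges. So for every set $\mathcal Z$ of pieces,
$$\beta+\sum_{Z\in\mathcal Z}p(Z)\ \ge\ \begin{cases}0&\text{if }b\ge1,\\-2&\text{if }b=0.\end{cases}\tag{3}$$

We build edge sets in $B$ by routing a path along part of the ring. We take a path solution in each piece that the route visits and an even solution in each other piece. The scores of the pieces add, and each ring edge contributes $+2$ if used and $-2$ if not. We can also use the whole ring and traverse every piece. This gives an even set, and the one new cycle contributes $-8$.

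Two distinct pieces divide the rest of the ring into two *sides* $S_1,S_2$. Side $S_j$ consists of $\ell_j\ge1$ ring edges and the $\ell_j-1$ *inner pieces* between them. Write $j'=3-j$. If the route uses $S_j$, the two sides contribute
$$\sigma_j=2\ell_j-2\ell_{j'}+\sum_{Z\in S_j}p(Z)+\sum_{Z\in S_{j'}}\nu(Z)$$
to the sum of the score and the right side of (2). By (P1),
$$\sigma_1+\sigma_2\ge0.\tag{4}$$

### 4.2 Leaving a cell

**Claim.** *Let $Y$ be a cell of $B$ with ports $x,y$, and let $s$ be a third terminal of $Y$. Then*
$$P_Y(s,\{x,y\})+\varphi(Y,\{s,x,y\})\ \ge\ \omega(Y)+2-h_Y(s)+D_Y(s,\{x,y\}).\tag{5}$$

*Proof.* Suppose $|V(Y)|=4$. Then $x,y$ are nonadjacent, and each is joined by red edges to the other two vertices. As $s$ has degree 2, $Y$ is a red 4-cycle. The left side of (5) is $4-2$, and the right side is $2+2-2$.

Now let $\omega(Y)=1$. If $x,y$ are nonadjacent, then (5) is (A) for $Y$.

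Otherwise $Z=Y-x-y$ is 2-connected. The ring of $Y$ containing $xy$ has three red edges and the pieces $\{x\},\{y\},Z$. Let $R'$ be the set of ports of $Z$. Both have $h_Z=0$, so $g_Z(R')=3$.

Reach $x$ through $y$, and reach $y$ through $x$. Each route uses two of the three ring edges, so $P_Y(s,\{x,y\})\ge P_Z(s,R')+2$. By (2), the bound $\beta\ge-2$, and (A) for $Z$, the left side of (5) is at least $3-h_Y(s)+D_Z(s,R')$.

Finally, $Z$ is not a cell of $Y$. By Lemma 2, every cell of $Y$ that avoids $x,y$ is a cell of $Z$ that avoids $R'$. Hence $D_Z(s,R')\ge D_Y(s,\{x,y\})$. ∎

### 4.3 Proof of (A)

Write $g=g_B(R)$, $h=h_B(s)$ and $D=D_B(s,R)$. Let $W$ be the left side of (A).

By Lemma 2, the cells that contain $s$ and avoid $R$ form a chain. If there are any, let $H$ be the largest. Otherwise let $H=\{s\}$, in which case $D=0$. We use the ring containing the two edges that leave $H$.

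If $H$ is a cell with ports $a_1,a_2$, put $q_j=P_H(s,a_j)+\varphi(H,\{s,a_1,a_2\})$. Sides will be numbered so that $S_j$ starts at $a_j$. If $H=\{s\}$, put $q_1=q_2=0$. Let $q=(q_1+q_2)/2$.

Put $\varepsilon=1$ if $H=\{s\}$ and $h=0$, and $\varepsilon=0$ otherwise. When $\varepsilon=1$, a ring edge at $s$ is blue, so $b\ge\varepsilon$ always. We claim that
$$\beta+q\ \ge\ -h+D+(b-\varepsilon).\tag{6}$$
If $H=\{s\}$, this follows from $\beta=b-1$ when $h=0$, and from $\beta\ge b-2$ when $h=2$. If $H$ is a cell, Lemma 2 gives $D\le D_H(s,\{a_1,a_2\})+\omega(H)+1$. Then (5) gives $q\ge-h+D+1$. Also $b\ge2$, so $\beta=b-1$, and (6) follows.

There are three cases.

**Case 1: $R$ lies in one nontrivial piece $X$.**

Let side $S_j$ lead from $H$ to the port $x_j$ of $X$. Let $w_j$ be the total weight of the cells of $X$ that contain $x_j$ and avoid $R\cup\{x_{j'}\}$. Then
$$\varphi(X,R\cup\{x_1,x_2\})=\varphi(X,R\cup\{x_j\})-w_{j'}.$$
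Route along $S_j$ and apply (A) to $X$, starting at $x_j$. This gives $W\ge U_j$, where $U_j$ is the integer
$$U_j=\beta+q_j+\sigma_j+g-h_X(x_j)+D_X(x_j,R)-w_{j'}.$$

Let $b_X\le b$ be the number of blue ring edges at $X$, so that $h_X(x_1)+h_X(x_2)=2b_X$. By (4) and (6),
$$\frac{U_1+U_2}{2}\ \ge\ (g-h+D)+(b-b_X-\varepsilon)+\frac12\sum_{j=1}^2\bigl(D_X(x_j,R)-w_j\bigr).$$
By definition $D_X(x_j,R)\ge w_j$, with strict inequality if $w_j>0$. Also $b-b_X-\varepsilon\ge-1$. Since $U_1,U_2$ are integers, one of them is at least $g-h+D$, unless
$$\varepsilon=1,\qquad b=b_X,\qquad w_1=w_2=0.$$

In this remaining situation, $H=\{s\}$ and $h=D=0$, and every blue ring edge is incident with $X$. The blue edge at $s$ is therefore a whole side, say $S_2$. Side $S_1$ begins with a red edge, and only its last edge can be blue. Thus $b\in\{1,2\}$, $\ell_1\ge b$, and $h_X(x_1)=2(b-1)$. By (P3), $\sigma_1\ge2(\ell_1-1)$. Hence
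$$U_1\ \ge\ (b-1)+2(\ell_1-1)+g-2(b-1)\ \ge\ g.$$

**Case 2: $R=\{t\}$ and $\{t\}$ is a trivial piece.**

Averaging the two routes from $H$ to $t$ gives
$$W\ge\beta+q\ge-h+D+(b-\varepsilon).$$
This suffices unless $g=1$ and $b=\varepsilon$. In that situation $t$ has a blue ring edge, so $b=\varepsilon=1$ and $h=D=\beta=0$. The unique blue ring edge is $st$. The other side is red, and it has at least two edges because $B$ is simple. Routing along it gives $W\ge2$ by (P3).

**Case 3: $R=\{t_1,t_2\}$, with $t_1,t_2$ in different pieces $X_1,X_2$.**

The ring has the cyclic form $H,S_1,X_1,S_0,X_2,S_2$, where each $S_j$ consists of ring edges and inner pieces. Let $S_0$ have $\ell_0\ge1$ edges.

If $X_j$ is trivial, put $\tau_j=0$. Otherwise let $x_j$ and $y_j$ be its ports on $S_j$ and $S_0$, and put
$$\tau_j=P_{X_j}(y_j,\{x_j,t_j\})+\varphi(X_j,\{x_j,y_j,t_j\}).$$
By (A) for $X_j$, we then have $\tau_j\ge2-h_{X_j}(y_j)\ge0$.

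Route to $t_2$ through $S_1,X_1,S_0$, and route to $t_1$ through $S_2,X_2,S_0$. Both routes use $S_0$, and each of $S_1,S_2$ is used by exactly one route. Averaging and applying (P1) gives
$$W\ \ge\ \beta+q+2\ell_0+\sum_{Z\in S_0}p(Z)+\tau_1+\tau_2.\tag{7}$$
By (6) and (P2),
$$W\ \ge\ 2-h+D+\bigl[(b-\varepsilon)+(\ell_0-1)+\tau_1+\tau_2\bigr].$$
All four terms in the bracket are nonnegative. It remains to show that the bracket is at least 1 when $g=3$. This is clear if $\ell_0\ge2$, so let $S_0$ be a single edge.

* If this edge is blue, then $b-\varepsilon\ge1$, because it is not incident with $s$.
* If it is red and some $X_j$ is nontrivial, then $\tau_j\ge2$.
* Otherwise it is the red edge $t_1t_2$. Then $g=3$ means that the other ring edges at $t_1$ and $t_2$ are both blue. So $b\ge2$ and $b-\varepsilon\ge1$.

This proves (A).

### 4.4 Proof of (B)

By symmetry assume $h_B(s)\le h_B(t)$. Let $\Sigma$ be the left side of (B), and write $\omega=\omega(B;s,t)$.

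Take the ring through $s$. Let $X$ be the piece containing $t$, and let $S_1,S_2$ be the sides between $\{s\}$ and $X$. Let $\Pi$ be the sum of $p(Z)$ over the inner pieces of both sides. For $N_B$ we always use the whole ring. Note that $b=0$ implies $h_B(s)=h_B(t)=2$ and $\Pi\ge0$.

**Case 1: $X$ is nontrivial.**

Let $S_j$ end at the port $x_j$, and let $b_X$ be the number of blue ring edges at $X$. Put
$$M_j=P_X(x_j,\{t,x_{j'}\})+\varphi(X,\{t,x_1,x_2\}).$$
By (A), $M_j\ge2-h_X(x_j)$. Routing the $s$–$t$ path along $S_j$ gives
$$\Sigma\ \ge\ 2\beta+2L-8+\Pi+\sigma_j+2M_j.\tag{8}$$
Averaging over $j$ gives
$$\Sigma\ \ge\ 2\beta+2L-4+\Pi-2b_X.\tag{9}$$

*Suppose $b\ge1$.* If an inner piece has $p(Z)<0$, then its ring edge towards $s$ is blue and is not incident with $X$. So $\Pi\ge-(b-b_X)$, and (9) gives $\Sigma\ge2L-6$. This suffices if $L\ge3$. If $L=2$, then $b=1$ and $\beta=\Pi=\sigma_1=\sigma_2=0$. Taking the red side in (8) gives $\Sigma\ge0$.

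*Suppose $b=0$.* As $t$ is not a port, $s$ and $t$ are nonadjacent, so $\omega\ge1$. If $L\ge3$, then (9) gives $\Sigma\ge-2$.

If $L=2$, then (8) gives $\Sigma\ge2M_j-8$, and $M_j\ge2$. If $|V(B)|=4$, then $\omega=2$ and we are done. Otherwise it suffices to show that $M_j\ge3$ for some $j$. This follows from (A) unless $t$ is adjacent to both $x_1$ and $x_2$.

In that event, $x_1,t,x_2$ are consecutive trivial pieces of the ring of $X$ through $t$. The edges $tx_1,tx_2$ are red, and $h_X(x_1)=h_X(x_2)=0$. So the other edges of $X$ at $x_1$ and $x_2$ are blue. They are distinct, because $X$ is not a triangle. This ring of $X$ therefore has $\beta$-value $\beta'\ge1$.

Use the two routes that gave (7): from $x_1$ through $t$ to $x_2$, and from $x_1$ the other way round through $x_2$ to $t$. By (P1) they give $M_1\ge\beta'+2\ge3$.

**Case 2: $X=\{t\}$.**

Here $L\ge3$, and
$$\Sigma\ \ge\ 2\beta+2L-8+\Pi+\max(\sigma_1,\sigma_2).\tag{10}$$

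*Suppose $s,t$ are adjacent.* The long side has $\sigma_j=2(L-2)+\Pi$, so
$$\Sigma\ge4L-12+2(\beta+\Pi).$$
By (3), this is nonnegative unless $b=0$ and $L=3$. In that situation let $Z$ be the third piece.

* If $Z$ is trivial, then $B$ is a red triangle, so $\beta=0$ and $\Sigma\ge0$.
* If $Z$ is nontrivial, then $\omega\ge1$, and $\Pi\ge1$ by (P3). So $\Sigma\ge-2$.

*Suppose $s,t$ are nonadjacent.* Then $L\ge4$. If $b\ge1$, then $\beta\ge0$, and (3), (4) and (10) give $\Sigma\ge0$. If $b=0$, then $\omega\ge1$ and
$$\Sigma\ge2L-12+\Pi+\max(\sigma_1,\sigma_2).$$
This suffices when $L\ge5$. When $L=4$, each side has one inner piece.

* If both are trivial, then $\omega=2$ and $\Sigma\ge-4$.
* If both are nontrivial, then $\Pi\ge2$, so $\Sigma\ge-2$.
* If only the piece on $S_j$ is nontrivial, then $\Pi=\sigma_j\ge1$, so $\Sigma\ge-2$.

This proves (B).

### 4.5 Proof of (C)

If $h_B(s)=0$, or $h_B(t)=0$, or $\omega(B;s,t)\ge1$, then (C) follows from (A), exchanging $s$ and $t$ if necessary.

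Otherwise $s$ and $t$ are adjacent. The ring containing $st$ has $L\ge3$ edges. Route along its long side. By (3),
$$P_B(s,t)+\varphi(B,\{s,t\})\ge2(L-2)-2\ge0.$$
This completes the proof of Proposition 4. ∎

### 4.6 Running time

Edge sets whose scores satisfy any one of (A), (B), (C) can be found in polynomial time. Rings, cells, $\varphi$ and $D$ can be computed by examining all pairs of edges. The only issue is to avoid solving a piece several times at each level of the recursion. We therefore compute numbers first and edge sets afterwards, as in [10].

The proof never uses the optimality of the scores in smaller subgraphs. It remains valid if they are replaced by integer lower bounds that satisfy the same inequalities. Call such bounds *estimates*.

*Computing estimates.* Inequality (C), and inequality (A) with $|R|=1$, involve a single score. Its estimate is read off from the inequality, with no recursion.

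Inequality (B), and inequality (A) with $|R|=2$, involve two scores. We compute a pair of estimates by following the proof.

* For each nontrivial inner piece, make one recursive call for (B). Then raise its path estimate, if necessary, to the values read off from (A) and (C). Now (P1)–(P3) hold for the estimates.
* If $H$ is a cell, make at most one call for (A), as in Section 4.2.
* For each nontrivial piece containing a target, make one call for (A). When there is a choice of side, make it before this call. It is determined by the numbers $U_j$ in Section 4.3, and by (8) with the stated lower bounds on $M_j$ in Section 4.4. In the last subcase of Case 1 of Section 4.4, make the calls on the inner pieces of the ring of $X$ instead.

The calls made directly by one call concern vertex-disjoint subgraphs with fewer vertices. So there are $O(n)$ calls in total, and estimates take polynomial time.

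*Realising an estimate.* To construct an edge set that attains one given estimate, run the corresponding step of the proof, computing estimates as above. This selects a set of ring edges and exactly one estimate to be attained in each of some vertex-disjoint smaller subgraphs. Realise those recursively. There are again $O(n)$ calls, each taking polynomial time.

## 5. Proof of Theorem 3

**First suppose that $F$ is a 2-factor.** Colour it red. Take the ring of $G$ containing a red edge at $z$, and let it have $L\ge1$ edges.

The piece containing $z$ is either trivial, or has $z$ as a port and has weight 0. The accounting of Section 4.1 also holds when $L=1$, since the single piece then has weight 0 and satisfies Proposition 4.

Use the whole ring and traverse every piece. By (2) and (3), the resulting even cover $J$ satisfies
$$\operatorname{score}(J)+\varphi(G,\{z\})\ \ge\ 2L-8+\beta+\sum_Zp(Z)\ \ge\ -8.$$
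It is found in polynomial time by Section 4.6.

Since $J$ has $n-i(J)$ edges and $2|E(G)|=3n-n_2$,
$$\operatorname{score}(J)=n+n_2-4\operatorname{exc}(J).$$
Since $G$ has $|E(G)|-n$ blue edges,
$$\varphi(G,\{z\})=-1-c(F)+2\operatorname{tr}(F)+K(G,\{z\}).$$
Therefore
$$4\operatorname{exc}(J)\le n+n_2-c(F)+2\operatorname{tr}(F)+K(G,\{z\})+7.\tag{11}$$

**Now let $F$ be any even cover**, and write $i=i(F)$. Replace each isolated vertex of $F$ by a triangle, attaching its two or three edges of $G$ at distinct corners. The resulting graph $G'$ is simple, subcubic and 2-connected, and $n+n_2$ has increased by $2i$.

The cycles of $F$ and the new triangles form a 2-factor $F'$ of $G'$, with $c(F)+i$ cycles and $\operatorname{tr}(F)+i$ triangles. Let $z'$ be $z$, or a corner of the triangle that replaced $z$.

A cell of $G'$ has blue boundary edges, so its vertex set is a union of vertex sets of cycles of $F'$. It is not a single triangle, because a triangle has weight 0. Contracting the new triangles therefore maps the cells that avoid $z'$ injectively to pockets counted by $u(F)$. Hence $K(G',\{z'\})\le2u(F)$.

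Apply (11) to obtain an even cover $J'$ of $G'$, and contract the new triangles to obtain an even cover $J$ of $G$. The cover $J'$ uses either two or none of the edges leaving a new triangle. In the first case, contraction only shortens a cycle and possibly removes an isolated vertex. In the second, it replaces a contribution of at least 2 to the excess by 1. So $\operatorname{exc}(J)\le\operatorname{exc}(J')$, and
$$4\operatorname{exc}(J)\le(n+n_2+2i)-(c(F)+i)+2(\operatorname{tr}(F)+i)+2u(F)+7.$$
This is the asserted bound. ∎

## 6. Proof of Theorem 1

### 6.1 Choosing the even cover

Let $G$ be simple, subcubic and 2-connected, and fix a vertex $z$.

Call a cycle *thin* if at most three of its vertices have degree 3 in $G$. Thin cycles can be listed in polynomial time by suppressing the vertices of degree 2. If some thin cycle is Hamiltonian, it is an optimal tour and we output it. Otherwise every thin cycle is chordless: a thin cycle with a chord has at most one edge leaving it, hence none.

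For an even cover $F$, let $k(F)$ count the thin cycles $C$ of $G$ for which no edge of $F$ leaves $V(C)$. This includes every thin cycle of $F$. Every other cycle of $F$ has at least four vertices of degree 3 in $G$. Hence
$$\operatorname{tr}(F)\le k(F),\qquad c(F)\le\frac{n-n_2}{4}+k(F).\tag{12}$$

Let $\delta(S)$ be the set of edges leaving a vertex set $S$. If $|\delta(S)|\le3$, an even cover contains zero or two of these edges. The indicator that it contains none is then $1-|E(F)\cap\delta(S)|/2$.

Thus $i(F)$, $k(F)$ and $u(F)$ are affine functions of the incidence vector of $F$, with coefficients computable in polynomial time. Minimising a linear combination of them over all even covers is a minimum-weight $\emptyset$-join problem with weights of arbitrary sign. This is solvable in polynomial time [5].

Let $F^*$ be an even cover of minimum excess, and write $c^*=c(F^*)$ and $i^*=i(F^*)$. No cycle of $G$ consists of isolated vertices of $F^*$, since adding it would lower the excess. In particular $c^*\ge1$. By (1),
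$$\operatorname{tsp}(G)=n+i^*+2(c^*-1).$$

**Lemma 5.** *We have $k(F^*)\le c^*$ and $u(F^*)\le c^*+i^*-1$.*

*Proof.* A thin cycle counted by $k(F^*)$ is chordless and does not consist of isolated vertices. So it is a cycle of $F^*$.

To each pocket $Y$ counted by $u(F^*)$, assign the component of $F^*$ that contains a chosen port of $Y$. This component lies in $Y$, so it does not contain $z$. Suppose two different pockets receive the same component. By Lemma 2 they are nested. The smaller then contains a port of the larger, contradicting the same lemma. So the assignment is injective. ∎

Given an even cover $F$, the algorithm computes $J$ by Theorem 3 and returns the shorter of the tours given by $F$ and $J$. Its length is
$$T=n-2+\min\{\operatorname{exc}(F),\operatorname{exc}(J)\}.$$

### 6.2 The ratio 11/9

Choose $F$ to minimise $7i(F)+4k(F)+4u(F)$. By Theorem 3 and (12),
$$\begin{aligned}9T&\le9(n-2)+8\operatorname{exc}(J)+\operatorname{exc}(F)\\&\le11n+2n_2-4+7i(F)+4k(F)+4u(F).\end{aligned}\tag{13}$$
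Comparing $F$ with $F^*$ and using Lemma 5 gives
$$9T\le11n+2n_2+11i^*+8(c^*-1)\le11\operatorname{tsp}(G)+2n_2.\tag{14}$$

Suppose $G$ is cubic and 3-connected. Then it has no pockets, and its thin cycles are its triangles. Every bridgeless cubic graph has a perfect matching that meets each minimal 3-edge cut in exactly one edge [1, Lemma 1]. The complementary 2-factor has $i=k=u=0$. So the minimum above is 0, and (13) gives $9T\le11n-4$. This proves (b).

### 6.3 The ratio 17/13

Choose $F$ to minimise $11i(F)+12k(F)+4u(F)$. By Theorem 3 and (12),
$$\begin{aligned}13T&\le13(n-2)+8\operatorname{exc}(J)+5\operatorname{exc}(F)\\
&\le15n+2n_2-12+8c(F)+11i(F)+4\operatorname{tr}(F)+4u(F)\\
&\le17n-12+11i(F)+12k(F)+4u(F).\end{aligned}$$
Comparing $F$ with $F^*$ and using Lemma 5 gives
$$13T\le17n+15i^*+16(c^*-1)\le17\operatorname{tsp}(G).\tag{15}$$

### 6.4 Bridges and parallel edges

Let $G$ be connected, simple and subcubic, with $d$ bridges. Deleting the bridges leaves components $G_1,\dots,G_{d+1}$, each a single vertex or 2-connected. Every tour uses each bridge at least twice and restricts to a tour of each $G_j$. Conversely, tours of the $G_j$ together with two copies of each bridge form a tour of $G$. Therefore
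$$\operatorname{tsp}(G)=2d+\sum_j\operatorname{tsp}(G_j).$$

Applying (15) to each nontrivial component proves (c) for simple graphs. Replacing parallel edges by a single edge does not change tour lengths, so (c) holds in general.

If $G$ is cubic, every vertex of degree 2 in a component $G_j$ is an end of a bridge. Hence $\sum_jn_2(G_j)\le2d$. Applying (14) to each nontrivial component gives a tour of length at most
$$2d+\frac{11}{9}\sum_j\operatorname{tsp}(G_j)+\frac29\cdot2d=\frac{11}{9}\operatorname{tsp}(G).$$
This proves (a). ∎

Together with the examples of [8], Theorem 1(b) places the best coefficient of $n$ for 3-connected cubic graphs between 9/8 and 11/9. Its exact value remains open.
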